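\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\mA}{\mathcal A}
\newcommand{\mS}{\mathcal S}
\newcommand{\mG}{\mathcal G}
\newcommand{\mR}{\mathcal R}
\newcommand{\sw}{\mathsf w}
\newcommand{\e}{\mathrm e}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}
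\title{Compactness of nonlinear parabolic problems in Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider sequences of parabolic problems in which the flux and the gradient are related by a maximal monotone graph, measurable in time and space, and we ask whether the limit is again a problem of this kind. For a single equation it always is. The class is compact under $G$-convergence as soon as the dissipation is uniformly superlinear, with no continuity, no $\Delta_2$-condition and no relation between the lower and the upper growth. Systems governed by isotropic $N$-functions need no such relation either. For general systems with $(p,q)$-growth in dimension $d\ge2$ we find the exact range: compactness holds if and only if $p=q$, or $p\ge\frac{2d}{d+2}$ and $q\le\frac{d+2}{d}p$. For linear symmetric systems with coefficients bounded in $L^r$ and inverses bounded in $L^s$ the condition is $\frac{d+2}{r}+\frac ds\le2$.
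\end{abstract}
\end{frontmatter}

\section{Introduction}
Our subject is the stability of a parabolic problem with respect to its constitutive relation. Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$ and $\M=\R^{N\times d}$. Given $u_0\in L^2(\Omega)$ and $f\in L^2(Q)$, the unknowns $u:Q\to\R^N$ and $A:Q\to\M$ satisfy
\begin{align}
u_t-\div A=f,\qquad(\nabla u,A)\in\mA(t,x)\quad&\text{in }Q,\label{P1}\\
u(0,\cdot)=u_0\ \text{ in }\Omega,\qquad u=0\quad&\text{on }(0,T)\times\partial\Omega.\label{P2}
\end{align}
By a \emph{graph} we mean a family of sets $\mA(z)\subset\M\times\M$, $z=(t,x)\in Q$, with the following properties for a.a. $z$.
\begin{enumerate}
\item[(A1)] $(0,0)\in\mA(z)$.
\item[(A2)] $\mA(z)$ is maximal monotone.
\item[(A3)] The set $\{(z,\xi,A):(\xi,A)\in\mA(z)\}$ is Lebesgue$\,\otimes\,$Borel measurable.
\item[(A4)] There are Young functions $m_1,m_2$ and $0\le k\in L^1(Q)$ such that
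$$A\cdot\xi\ge-k(z)+m_1(|\xi|)+m_2(|A|)\quad\text{for all }(\xi,A)\in\mA(z).$$
Here a Young function is a convex function $m:\R_+\to\R_+$ with $m(0)=0$ and $m(a)/a\to\infty$ as $a\to\infty$.
\end{enumerate}
No relation between $m_1$ and $m_2$ is required. Two particular conditions will be important:
\begin{align}
A\cdot\xi&\ge-k(z)+c_*\big(M(z,|\xi|)+M^*(z,|A|)\big),\label{M}\\
A\cdot\xi&\ge-k(z)+c_*\big(|\xi|^p+|A|^{q'}\big),\qquad1<p\le q<\infty,\quad q'=\tfrac q{q-1}.\label{PQ}
\end{align}
In both, $c_*>0$. The first one, with an isotropic $N$-function $M$ and its conjugate $M^*$, is the Musielak--Orlicz condition of \'Swierczewska-Gwiazda \cite{SG}. It implies (A4) when $M$ and $M^*$ are superlinear uniformly in $z$. The second one is the $(p,q)$-growth condition. A sequence of graphs satisfies (A4), \eqref{M} or \eqref{PQ} \emph{uniformly} if $m_1,m_2,c_*,p,q$ do not depend on $n$ and the functions $k_n$ are bounded in $L^1(Q)$. The function $M$ may depend on $n$ in any way.

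In \cite{SG} the scalar problem is solved under \eqref{M} and a logarithmic H\"older condition on $M$ in $(t,x)$. That condition serves to identify the limit of the nonlinear term. It was relaxed in \cite{CGZ} and, in the time variable, removed in \cite{BGS}. Measurable variable exponents were treated in \cite{AZ,ZP10}. In these works the limit relation is known in advance. In a composite, or in a material driven by a rapidly varying field, the graphs oscillate. Every modulus of continuity is then lost, the function space changes along the sequence, and it is not clear that a limit relation exists. This is the question of compactness under $G$-convergence (also called $H$-convergence), on which homogenization rests.

When coercivity and growth are given by one exponent, the answer is classical. We refer to \cite{CS,MT} for linear problems, to \cite{CDD} for elliptic graphs, and to \cite{Pa,Sv,MPV} for monotone parabolic operators. Muckenhoupt weights are admitted in \cite{PS}, and periodic parabolic problems in one fixed Orlicz space in \cite{TFD}. With a gap between coercivity and growth, the results known to us are elliptic. They concern scalar functionals \cite{CaSb}, periodic problems with a variable exponent or an $N$-function \cite{ZP11,PC,BGKS}, and equi-coercive linear systems with coefficients bounded in $L^r$, $r>\frac{d-1}2$ \cite{BC}. Below we settle the parabolic question for equations, and we find the exact range of exponents for systems.

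We first fix the notion of solution.
\begin{definition}
A weak solution for $\mA$ is a quadruple $(u,A,u_0,f)$ such that $u\in L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega))$, the functions $A$ and $A\cdot\nabla u$ are integrable, $(\nabla u,A)\in\mA$ a.e. in $Q$, and
\begin{equation}\label{weak}
\int_Q(-u\cdot\varphi_t+A\cdot\nabla\varphi)\,dz=\int_Qf\cdot\varphi\,dz+\int_\Omega u_0\cdot\varphi(0)\,dx
\end{equation}
for all $\varphi\in C_c^\infty((-\infty,T)\times\Omega;\R^N)$.
\end{definition}
Under \eqref{M} such a solution has $\nabla u\in L_M(Q)$ and $A\in L_{M^*}(Q)$. Let $\sw=(w,\sigma,w_0,h)$ be the difference of two solutions. For $\Theta\in C^2(\R^N)$ with $\Theta(0)=0$, $\Theta'(0)=0$, and for $0\le\varphi\in C_c^\infty((-\infty,T)\times\R^d)$, put
\begin{multline*}
\mR(\sw;\Theta,\varphi)=\int_Q\big(\Theta(w)\varphi_t-\sigma\cdot(\Theta'(w)\otimes\nabla\varphi)+h\cdot\Theta'(w)\varphi\big)dz\\+\int_\Omega\Theta(w_0)\varphi(0)\,dx.
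\end{multline*}
Formal testing with $\Theta'(w)\varphi$ gives equality in
\begin{equation}\label{K}
\int_Q\varphi\,\sigma\cdot\big(\Theta''(w)\nabla w\big)\,dz\le\mR(\sw;\Theta,\varphi).
\end{equation}
We say that $\sw$ obeys the \emph{chain rule} if $|\sigma|(|w|+|\nabla w|)\in L^1(Q)$ and \eqref{K} is an equality whenever $\Theta''$ is bounded. For $N=1$ we say that $\sw$ obeys the \emph{Kato inequality} if \eqref{K} holds whenever $\Theta''$ is nonnegative and compactly supported.

Because of the Lavrentiev phenomenon, a rough graph need not determine its solutions. One then has to choose them in a consistent way.
\begin{definition}
For $N=1$, a set $\mS$ of weak solutions for $\mA$ is an \emph{admissible family} if it contains zero, contains a solution for every $(u_0,f)$, and the difference of any two of its elements obeys the Kato inequality. For $N\ge1$, a graph is \emph{regular} if it has a weak solution for every $(u_0,f)$ and the difference of any two weak solutions obeys the chain rule.
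\end{definition}
Regularity involves no constants. For instance, every graph satisfying \eqref{PQ} with two equal exponents is regular. The set of all weak solutions for a regular scalar graph is admissible.

A sequence of quadruples \emph{converges} if the data converge in $L^2$, $u_n\to u$ in $L^1(Q)$, and $(\nabla u_n,A_n)\weak(\nabla u,A)$ in $L^1(Q)$.
\begin{definition}\label{d:G}
Let $\mS_n$ and $\mS$ be sets of weak solutions for $\mA_n$ and $\mA$. Then $(\mA_n,\mS_n)$ $G$-converges to $(\mA,\mS)$ if every element of $\mS$ is a limit of elements of $\mS_n$, and every sequence of elements of $\mS_{n_j}$, $n_j\to\infty$, with convergent data has a subsequence converging to an element of $\mS$. For regular $\mA_n$, unless stated otherwise, $\mS_n$ is the set of all weak solutions.
\end{definition}
Our main results are the following three theorems.

\begin{theorem}\label{main1}
Let $N=1$, let the graphs $\mA_n$ satisfy (A4) uniformly, and let $\mS_n$ be admissible families for them. Then a subsequence $G$-converges to a pair $(\mA,\mS)$, where $\mA$ is a graph with the same $m_1,m_2$ and $\mS$ is admissible. Moreover, every scalar graph has an admissible family.
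\end{theorem}

\begin{theorem}\label{main2}
Let $N\ge1$ and let $\mA_n$ be regular graphs satisfying (A4) uniformly. Assume either that \eqref{M} holds uniformly, or that \eqref{PQ} holds uniformly with
\begin{equation}\label{range}
p=q\qquad\text{or}\qquad\Big(p\ge\frac{2d}{d+2}\ \text{ and }\ q\le\frac{d+2}d\,p\Big).
\end{equation}
Then a subsequence $G$-converges. The limit graph satisfies (A4) with the same $m_1,m_2$, and in the second case \eqref{PQ} with the same $c_*,p,q$.
\end{theorem}

\begin{theorem}\label{main3}
Let $d\ge2$, $N\ge2$, and let $1<p\le q<\infty$ violate \eqref{range}. There are data $u_0\in C_c^\infty(\Omega)$, $f\in L^\infty(Q)$, constants $c,C>0$ and integrands $F_n(z,\xi)$, even and convex in $\xi$, with
\begin{equation}\label{Fgrowth}
c|\xi|^p-C\le F_n(z,\xi)\le C(1+|\xi|^q),
\end{equation}
such that the graphs $\partial_\xi F_n$ are regular and every cluster point of their solutions has $A\cdot\nabla u<0$ on a set of positive measure. In particular, no subsequence $G$-converges.

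If $p\le2\le q$, the same conclusion holds for a sequence of linear relations $A=a_n(z)\xi$. Here $a_n$ is symmetric and positive, $a_n,a_n^{-1}\in L^\infty(Q)$, and the sequences $a_n$ and $a_n^{-1}$ are bounded in $L^{q/(q-2)}(Q)$ and $L^{p/(2-p)}(Q)$ respectively.
\end{theorem}

Thus the admissible gap jumps at $p=\frac{2d}{d+2}$ when $d\ge3$. At this exponent every $q\in[p,2]$ is allowed, and below it no gap is allowed. Two mechanisms are responsible. If $q>\frac{d+2}dp$, energy can be packed into small bumps and carried to a distant place. If $p<\frac{2d}{d+2}$, it can be stored in such bumps and released later. We do not decide whether \eqref{range} is necessary for $d=1$, and we do not derive cell formulas for the limit graph.

Several ideas in the proofs have earlier sources. Identifying only the absolutely continuous part of a limit of products is an idea of Zhikov and Pastukhova \cite{ZP10}. We claim no novelty for the compensated compactness statement under power bounds in the interior of the range \eqref{range}. The Young measure form of Minty's argument is well known, cf. \cite{GZ}. Nonlocal limits of elliptic problems with high contrast are described in \cite{BB,CES}. Concentrated travelling bumps are used in convex integration \cite{MS,BMS}, and the exponent $\frac{2d}{d+2}$ also appears in \cite{BMS}. Our comparison of exact and approximate solutions uses the functional of Brezis and Ekeland \cite{BE}.

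Section~\ref{prelim} gathers the auxiliary facts. Section~\ref{cc} contains a compensated compactness theorem, from which Theorems~\ref{main1} and \ref{main2} are derived in Section~\ref{proof12}. Theorem~\ref{main3} is proved in Section~\ref{proof3}, and Section~\ref{examples} gives examples. The appendix contains the construction of the bumps and a lemma on monotone sets.

\section{Preliminaries}\label{prelim}
\begin{lemma}\label{standard}
Let $1<p_0<\infty$. If $\sw$ satisfies \eqref{weak}, $\sigma\in L^{p_0'}(Q)$ and $w\in L^\infty(0,T;L^2)\cap L^{p_0}(0,T;W_0^{1,p_0})$, then $w\in C([0,T];L^2)$ and $\sw$ obeys the chain rule. A graph satisfying \eqref{PQ} with $p=q=p_0$ is regular.
\end{lemma}
This is classical. The first part follows by averaging in time. Solvability follows from the monotonicity method in $L^{p_0}(0,T;W_0^{1,p_0})\cap L^2(Q)$, see \cite[Ch.~2]{Li} and, for graphs, \cite{GZ,BMM}.

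Suppose that $\sigma\cdot\nabla w\ge0$ and take $\varphi=\varphi(t)$ in \eqref{K}. The chain rule with $\Theta=\frac12|\cdot|^2$, or the Kato inequality with $\Theta''\uparrow1$, gives
\begin{equation}\label{E}
\frac12\|w(t)\|_2^2+\int_0^t\!\!\int_\Omega\sigma\cdot\nabla w\le\frac12\|w_0\|_2^2+\int_0^t\!\!\int_\Omega h\cdot w\quad\text{for a.a. }t.
\end{equation}
Consequently
\begin{equation}\label{contr}
\|w(t)\|_2\le\|w_0\|_2+\int_0^t\|h(s)\|_2\,ds .
\end{equation}

\begin{lemma}\label{compact}
Let $\mA_n$ satisfy (A4) uniformly. Consider solutions with convergent data which belong to admissible families or to regular graphs. Then $u_n$ is bounded in $L^\infty(0,T;L^2)$, $A_n\cdot\nabla u_n$ is bounded in $L^1(Q)$, and a subsequence converges to a quadruple satisfying \eqref{weak}.
\end{lemma}
\begin{proof}
The bounds follow from \eqref{E} and \eqref{contr}, with zero as the second solution. By (A4), $\nabla u_n$ and $A_n$ are uniformly integrable. Since $\partial_tu_n$ is bounded in $L^1(0,T;H^{-d-2}(\Omega))$, the sequence $u_n$ is relatively compact in $L^1(Q)$ by the Aubin--Lions lemma \cite[Cor.~4]{Si}.
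\end{proof}

We shall use the basic properties of Young measures \cite{Mu}. A weakly convergent sequence in $L^1$ has a subsequence generating probability measures $\nu_z$. Their barycentres give the weak limit, and $\nu_z$ is supported in the closure of the set of values of the sequence at $z$. Integrals of nonnegative continuous functions are lower semicontinuous under this convergence.

Two points of $\M\times\M$ are called \emph{related} if $(A-B)\cdot(\xi-\eta)\ge0$. By $\mG^+$ we denote the set of points related to every point of $\mG$.

\begin{lemma}\label{minty}
Let $\nu$ be a probability measure on $\M\times\M$ with monotone support and barycentre $(\bar\xi,\bar A)$, and let $A\cdot\xi$ be $\nu$-integrable. Then $\int A\cdot\xi\,d\nu\ge\bar A\cdot\bar\xi$. If equality holds, every point of $(\operatorname{supp}\nu)^+$ is related to $(\bar\xi,\bar A)$.
\end{lemma}
\begin{proof}
Integrate $(A-B)\cdot(\xi-\eta)\ge0$ with respect to $\nu\otimes\nu$ for the first claim, and with respect to $\nu$ for the second.
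\end{proof}

\begin{lemma}\label{dense}
Let $\mG\subset\M\times\M$ be monotone, with dense projection on the first factor. Suppose that $m_1(|\xi|)+m_2(|A|)\le A\cdot\xi+k$ on $\mG$ for a number $k$. Then $\mG^+$ is maximal monotone and satisfies the same inequality.
\end{lemma}
The proof is given in the appendix, part B.

We turn to blow-ups. Let $\mathbb B_a\subset\R^d$ be the ball of radius $a$ about the origin, $P_a=(-a,1)\times\mathbb B_a$ and $P=P_1$. For $z_0=(t_0,x_0)\in Q$ and small $\rho>0$ put $z_\rho(t,x)=(t_0+\rho^2t,x_0+\rho x)$. For a Radon measure $\mu$, let $\mu^a$ be the density of its absolutely continuous part and let $\mu^\rho(G)=\rho^{-d-2}\mu(z_\rho(G))$. The differentiation theorem for parabolic cylinders says that, for a.a. $z_0$,
\begin{equation}\label{diff}
\mu^\rho\to\mu^a(z_0)\,dz\quad\text{in total variation on }\overline P\text{ as }\rho\to0.
\end{equation}
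Lebesgue points are always understood with respect to these cylinders.

\begin{lemma}\label{blow}
Let $w_t-\div\sigma=h$ in $Q$, with $w,\sigma,h\in L^1$ and $\nabla w\in L^p$, $1\le p<\infty$. Let $c_\rho$ be the mean of $w\circ z_\rho$ over $P$ and set
\begin{equation}\label{rescale}
w^\rho=\frac{w\circ z_\rho-c_\rho}\rho,\qquad\sigma^\rho=\sigma\circ z_\rho,\qquad h^\rho=\rho\,h\circ z_\rho.
\end{equation}
Then for a.a. $z_0$ we have $c_\rho\to w(z_0)$, and $w^\rho\to\nabla w(z_0)x$ in the space $L^p(-1,1;W^{1,p}(\mathbb B_1))$.
\end{lemma}
\begin{proof}
The function $v=w^\rho-\nabla w(z_0)x$ has mean zero on $P$ and satisfies $v_t=\div(\sigma^\rho-\sigma(z_0))+h^\rho$. At a Lebesgue point, $\nabla v\to0$ in $L^p(P)$, while $\sigma^\rho-\sigma(z_0)$ and $h^\rho$ tend to zero in $L^1(P)$. Fix $\eta\in C_c^\infty(\mathbb B_1)$ with integral one. By the equation, the variation of $t\mapsto\int v\eta\,dx$ tends to zero. The Poincar\'e inequality in $x$ completes the proof.
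\end{proof}

Finally, we recall the parabolic Gagliardo--Nirenberg inequality. For $q=\frac{d+2}dp$ and $\frac12\le a\le1$,
\begin{equation}\label{GN}
\int_{P_a}|v|^q\le C\Big(\operatorname*{ess\,sup}_{-a<t<1}\int_{\mathbb B_a}|v|^2dx\Big)^{p/d}\int_{P_a}\big(|\nabla v|^p+|v|^p\big).
\end{equation}
It also holds on $Q$.

\section{Compensated compactness theorem}\label{cc}
The products $\sigma_n\cdot\nabla w_n$ need not converge to $\sigma\cdot\nabla w$, and the limit equation cannot be tested with its solution. The following theorem replaces both facts.

\begin{theorem}\label{divcurl}
Let $\sw_n=(w_n,\sigma_n,w_{0,n},h_n)$ satisfy \eqref{weak} and converge to $\sw$. Let $w_n\in L^1(0,T;W^{1,1}_0)$ be bounded in $L^\infty(0,T;L^2)$, and let $e_n:=\sigma_n\cdot\nabla w_n\ge0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $N=1$ and $\sw_n$ obeys the Kato inequality.
\item[(b)] $\sw_n$ obeys the chain rule and $|\sigma_n||\nabla w_n|$ is bounded in $L^1(Q)$.
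\item[(c)] $\sw_n$ obeys the chain rule, $\nabla w_n$ is bounded in $L^p(Q)$ and $\sigma_n$ is bounded in $L^{q'}(Q)$, where $p>1$ and $q=\frac{d+2}dp\ge2$.
\end{enumerate}
Then for every $L>0$, every weak-star cluster point $e^L$ of $\min(e_n,L)$ satisfies
\begin{equation}\label{eL}
0\le e^L\le\sigma\cdot\nabla w\quad\text{a.e. in }Q.
\end{equation}
Moreover, $\sw$ satisfies \eqref{E}. In case (a) it also obeys the Kato inequality.
\end{theorem}
\begin{proof}
By \eqref{E}, $e_n$ is bounded in $L^1(Q)$. Passing to a subsequence, we may assume that $\min(e_n,L)\weakstar e^L$ and that $e_n\weakstar\mu$ as measures on $\overline Q$. We shall work at a point $z_0$ at which Lemma~\ref{blow} applies, which is a Lebesgue point of the functions involved (with their exponents of integrability), and at which \eqref{diff} holds for the measures involved. Almost every point is of this kind.

Write $\xi_0=\nabla w(z_0)$ and $\sigma_0=\sigma(z_0)$. Rescale $\sw_n$ as in \eqref{rescale}, using the constants $c_\rho$ of the limit $w$, and put $e_n^\rho=e_n\circ z_\rho$. Fix $0\le\varphi\in C_c^\infty(P_{1/2})$ with $\int\varphi=1$.

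Let $\Psi\in C^2(\R^N)$ have compactly supported Hessian and equal $\frac12|y|^2$ for $|y|\le|\xi_0|+1$. Define
$$R_n^\rho=\int_P\Psi(w_n^\rho)\varphi_t-\sigma_n^\rho\cdot(\Psi'(w_n^\rho)\otimes\nabla\varphi)+h_n^\rho\cdot\Psi'(w_n^\rho)\varphi .$$
For test functions supported in $Q$, adding an affine function to $\Theta$ does not change $\mR$, by \eqref{weak}. Hence $R_n^\rho=\rho^{-d-2}\mR(\sw_n;\Theta_\rho,\varphi\circ z_\rho^{-1})$, where $\Theta_\rho(y)$ equals $\rho^2\Psi((y-c_\rho)/\rho)$ up to an affine function. Since $\Psi'$ is bounded, the weak $L^1$ convergence of $\sigma_n$ is enough to let $n\to\infty$. Then Lemma~\ref{blow} gives
\begin{equation}\label{Rlim}
\lim_{\rho\to0}\lim_{n\to\infty}R_n^\rho=-\int_P\sigma_0\cdot(\xi_0x\otimes\nabla\varphi)=\sigma_0\cdot\xi_0.
\end{equation}

\emph{Case (a).} Choose $\Psi$ convex. The Kato inequality gives
$$\int_P\varphi\,\Psi''(w_n^\rho)\min(e_n^\rho,L)\le R_n^\rho.$$
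Letting $n\to\infty$ and then $\rho\to0$, we obtain \eqref{eL} at $z_0$.

Now fix $\Theta$ as in the Kato inequality. The functional $\mR(\sw;\Theta,\cdot)$ is the limit of the nonnegative functionals $\mR(\sw_n;\Theta,\cdot)$. It is therefore a nonnegative measure $\mu_\Theta$ on $(-\infty,T)\times\R^d$. By linearity in $\Theta$, the measure $\mu_\Theta$ increases with $\Theta''$. If $0<\kappa<\Theta''(w(z_0))$, then $\Theta''\ge\kappa\Theta_\rho''$ for small $\rho$, because $c_\rho\to w(z_0)$ and we may take $\Psi''\le1$. By \eqref{diff} and \eqref{Rlim}, $\mu_\Theta^a(z_0)\ge\kappa\,\sigma_0\cdot\xi_0$. Thus $\mu_\Theta\ge\Theta''(w)\,\sigma\cdot\nabla w\,dz$ on $Q$. This is the Kato inequality for $\sw$, and \eqref{E} follows.

In the remaining two cases we shall prove that
\begin{equation}\label{sandwich}
e^L\le\sigma\cdot\nabla w\le\mu^a\quad\text{a.e. in }Q.
\end{equation}
This suffices. Indeed, take $\Theta=\frac12|\cdot|^2$ and a nonincreasing test function of $t$ in the chain rule for $\sw_n$. The lower semicontinuity of the $L^2$ norm and the second inequality in \eqref{sandwich} give \eqref{E} in the limit.

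\emph{Case (b).} We may assume that $|\sigma_n||\nabla w_n|\weakstar\pi$ as measures. Let $K>|\xi_0|+1$. Since $\int_K^\infty ds/s=\infty$, there is a smooth $\theta:\R_+\to[0,1]$ with bounded support, equal to $1$ on $[0,K]$, such that $|s\theta'(s)|\le1/K$. Choose $\Psi'(y)=\theta(|y|)y$. Then $\Psi''(y)$ differs from $\theta(|y|)I$ by at most $1/K$ in norm, and the chain rule gives
$$\Big|\int_P\varphi\,\theta(|w_n^\rho|)\,e_n^\rho-R_n^\rho\Big|\le\frac1K\int_P\varphi\,|\sigma_n^\rho||\nabla w_n^\rho|.$$
We use $\theta\min(e_n^\rho,L)\le\theta e_n^\rho\le e_n^\rho$ and \eqref{Rlim} to get
$$e^L(z_0)-\frac{\pi^a(z_0)}K\le\sigma_0\cdot\xi_0\le\mu^a(z_0)+\frac{\pi^a(z_0)}K.$$
Letting $K\to\infty$ proves \eqref{sandwich}.

\emph{Case (c).} By \eqref{GN}, $w_n$ is bounded in $L^q(Q)$, so $w_n\to w$ in $L^p(Q)$. We may assume that, as measures,
$$|w_n-w|^q\weakstar\lambda,\qquad|\nabla w_n-\nabla w|^p+|\sigma_n-\sigma|^{q'}\weakstar\pi.$$
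Put $v_n=w_n^\rho-\xi_0x$ and $v=w^\rho-\xi_0x$. For small $\rho$ and $n\ge n(\rho)$,
$$\|v_n\|_{L^p(P)}+\|\nabla v_n\|_{L^p(P)}+\|\sigma_n^\rho\|_{L^{q'}(P)}+\|h_n^\rho\|_{L^2(P)}\le C.$$
Here and below $C$ may depend on $z_0$, but not on $\rho$ or $n$. The chain rule and \eqref{weak} give, in the sense of distributions in $P$,
\begin{equation}\label{local}
\partial_t\tfrac12|v_n|^2-\div\big((\sigma_n^\rho)^Tv_n\big)+e_n^\rho=\sigma_n^\rho\cdot\xi_0+h_n^\rho\cdot v_n.
\end{equation}

Let $\mathcal E(a)$ be the essential supremum in \eqref{GN} for $v_n$. It is finite. For $\frac12\le a<b\le1$ we test \eqref{local} with a cut-off function. Using $e_n^\rho\ge0$, $q\ge2$ and \eqref{GN}, we find
\begin{align*}
\mathcal E(a)&\le\frac C{b-a}\big(1+\|v_n\|_{L^q(P_b)}^2\big)\le\frac C{b-a}\Big(1+\mathcal E(b)^{\frac2{d+2}}\Big)\\
&\le\frac12\mathcal E(b)+C(b-a)^{-\frac{d+2}d}.
\end{align*}
The usual iteration \cite[Lemma~6.1]{Gi} gives $\mathcal E(\frac12)\le C$, and the same bound follows for $v$. By \eqref{GN}, $\int_{P_{1/2}}|v_n-v|^q\le C$, so $\lambda^\rho(P_{1/2})\le C\rho^q$. Hence $\lambda^a(z_0)=0$. As this holds for a.a. $z_0$, the measure $\lambda$ is singular.

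Next apply \eqref{GN} to $\psi(v_n-v)$, where $\psi\in C_c^\infty(P_{1/2};[0,1])$, and let $n\to\infty$. We get $\rho^{-q}\int\psi^qd\lambda^\rho\le C\int\psi^pd\pi^\rho$. It follows that $\rho^{-q}\lambda^\rho\le C\pi^\rho$ on $P_{1/2}$. Since $\lambda$ is singular, $\pi^\rho$ may be replaced here by its singular part, whose mass tends to zero by \eqref{diff}. Also $v\to0$ in $L^q(P_{1/2})$ as $\rho\to0$, by \eqref{GN} and Lemma~\ref{blow}. Therefore
$$\lim_{\rho\to0}\limsup_{n\to\infty}\|v_n\|_{L^q(\operatorname{supp}\varphi)}=0.$$
Testing \eqref{local} with $\varphi$ now gives $\mu^a(z_0)=\sigma_0\cdot\xi_0$. Since $e^L\le\mu^a$, this proves \eqref{sandwich}.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proof12}
We first construct the limit family and then recover the graph from it. Write $\Phi(\xi,A)=m_1(|\xi|)+m_2(|A|)$. Along a subsequence, $k_n$ converges weakly-star to a measure. Let $k$ be the density of its absolutely continuous part.

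\emph{The limit family.} We regard $\mS_n$ as subsets of the separable metric space $L^1(Q)\times H^{-d-2}(Q)\times L^2(\Omega)\times L^2(Q)$. By Kuratowski's compactness theorem \cite[\S29]{Ku}, there is a subsequence for which the set of all limits of sequences from $\mS_n$ coincides with the set of all their cluster points. Call this set $\mS$. By Lemma~\ref{compact} it has the two convergence properties of Definition~\ref{d:G}. It contains zero and an element for every pair of data.

Theorem~\ref{divcurl} applies to the difference of any two convergent sequences from $\mS_n$. For Theorem~\ref{main1} we use case (a). Under \eqref{M}, the Fenchel--Young inequality gives
$$c_*|A||\eta|\le A\cdot\xi+B\cdot\eta+2k_n\quad\text{for }(\xi,A),(\eta,B)\in\mA_n,$$
so case (b) applies. This includes \eqref{PQ} with $p=q$. In the rest of the range \eqref{range} we use case (c), with $q$ increased to $\frac{d+2}dp$.

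It follows that the pairs $(\nabla u,A)$ of any two elements of $\mS$ are related a.e., and that their difference satisfies \eqref{E} and \eqref{contr}. In case (a) it obeys the Kato inequality. In particular $0\le A\cdot\nabla u\in L^1(Q)$.

Let an element of $\mS$ be the limit of solutions $(u_n,A_n)$, and let $\nu_z$ be a Young measure of $(\nabla u_n,A_n)$. From \eqref{eL} and $L\to\infty$ we obtain
\begin{equation}\label{ym}
\int B\cdot\eta\;d\nu_z(\eta,B)\le A(z)\cdot\nabla u(z).
\end{equation}
Moreover, $\min(\Phi(\nabla u_n,A_n),L)\le\min(A_n\cdot\nabla u_n,L)+k_n$. We pass to the limit, take absolutely continuous parts and let $L\to\infty$. Jensen's inequality then gives
\begin{equation}\label{coerc}
\Phi(\nabla u,A)\le A\cdot\nabla u+k\quad\text{a.e. in }Q.
\end{equation}

\emph{The limit graph.} Fix $\phi\in C_c^\infty(\Omega;\R^N)$ and $j\in\mathbb N$. By \eqref{contr}, all elements of $\mS$ with data $(\phi,f)$ have the same first component $u[f]$. Also by \eqref{contr}, some iterate of $f\mapsto j(\phi-u[f])$ is a contraction of $L^2(Q)$. Hence $\mS$ contains an element $(u^j,A^j,\phi,j(\phi-u^j))$. Subtracting the equation tested with $\phi$ from \eqref{E}, we get
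\begin{equation}\label{pen}
j\int_Q|u^j-\phi|^2+\int_QA^j\cdot\nabla u^j\le\int_QA^j\cdot\nabla\phi.
\end{equation}
By \eqref{coerc} and the superlinearity of $m_2$, the integrals $\int_Q\Phi(\nabla u^j,A^j)$ are bounded. Thus $u^j\to\phi$ in $L^2(Q)$, and a subsequence of $(\nabla u^j,A^j)$ generates a Young measure $\nu_z^\phi$ with barycentre $(\nabla\phi,A^\phi)$.

For a.a. $z$ the support of $\nu_z^\phi$ is monotone, and $A\cdot\xi\ge0$ on it. By \eqref{pen},
$$\int_Q\int A\cdot\xi\,d\nu_z^\phi\,dz\le\int_QA^\phi\cdot\nabla\phi\,dz.$$
Lemma~\ref{minty} gives the opposite inequality pointwise. So $\int A\cdot\xi\,d\nu_z^\phi=A^\phi\cdot\nabla\phi$ a.e., and the second part of that lemma applies. It shows that $(\nabla\phi,A^\phi)$ is related a.e. to the pair $(\nabla u,A)$ of every element of $\mS$. A second application shows that it is related a.e. to $(\nabla\psi,A^\psi)$ for any other $\psi$. By Jensen's inequality it satisfies \eqref{coerc}.

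Choose a countable set of functions $\phi$ whose gradients are dense in $\M$ at every $x\in\Omega$. Let $\mG(z)$ consist of the corresponding points $(\nabla\phi(x),A^\phi(z))$, and define
$$\mA(z)=\mG(z)^+.$$
By Lemma~\ref{dense}, $\mA$ satisfies (A2) and (A4). It satisfies (A3) because it is defined by countably many measurable inequalities. Every element of $\mS$ is a weak solution for $\mA$, and the zero solution gives (A1). The same argument with $\Phi=c_*(|\xi|^p+|A|^{q'})$ preserves \eqref{PQ}. This proves both compactness statements.

Note that $\mS$ determines the graph. If $\mS$ also consists of solutions for $\mA'$, then Lemma~\ref{minty} gives $\mA'(z)\subset\mG(z)^+$, and equality follows from maximality.

\emph{Existence of admissible families.} Let $N=1$ and let $\mA$ be any graph. For $0<\delta\le\frac12$ we use a regularization as in \cite{BMM},
$$\mA_\delta=\{(\xi+\delta A,A+\delta\xi):(\xi,A)\in\mA\}.$$
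We have $(A+\delta\xi)\cdot(\xi+\delta A)=(1+\delta^2)A\cdot\xi+\delta(|\xi|^2+|A|^2)$, and the same identity holds for differences. The sum of the two coordinates is $(1+\delta)(\xi+A)$. Hence $\mA_\delta$ is maximal monotone by Minty's theorem, and regular by Lemma~\ref{standard} with $p_0=2$. If $m\le\min(m_1,m_2)$ is a Young function, then $\mA_\delta$ satisfies (A4) uniformly, with $m(\cdot/2)$ in place of both $m_1$ and $m_2$.

Let $\mS$ be the limit family along a sequence $\delta\to0$. The Young measures in \eqref{ym} are now supported in $\mA(z)$. By Lemma~\ref{minty} and maximality, $(\nabla u,A)\in\mA$ a.e. for every element of $\mS$. So $\mS$ is admissible for $\mA$.\hfill$\square$

\section{Proof of Theorem \ref{main3}}\label{proof3}
We first build fields which dissipate at every point, although their averages do not. Then we find integrands for which these fields are approximate solutions.

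After a translation and a parabolic dilation we may assume that $[-1,4]^d\subset\Omega$ and $T>2$. The construction uses two components, and we identify $\R^2\subset\R^N$ with $\mathbb C$. The dot remains the real scalar product. Let $\mathbf e_1,\dots,\mathbf e_d$ be the basis of $\R^d$, and let $E=i\otimes\mathbf e_1$ be the gradient of $ix_1$.

\subsection{Moves}
A \emph{move} in an open set $O\subset\R^d$ is a pair $(w,B)$ on $[0,1]\times\R^d$ which satisfies $w_t=\div B$ and vanishes for $x$ outside a compact subset of $O$. Here $w$ is Lipschitz and $\mathbb C$-valued, and $B$ is bounded. The move leads from $w(0)$ to $w(1)$. It is \emph{dissipative} if $B\cdot\nabla w\ge0$, and \emph{lossless} if $B\cdot\nabla w=0$.

Moves can be dilated and concatenated. They can be run in any time $\tau$, with the flux divided by $\tau$. Lossless moves can be reversed. Translations are lossless: if $w=\psi(y)$ with $y=x-a(t)$, one takes
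\begin{equation}\label{transl}
B=\frac1{d-1}\big((\nabla w\,y)\otimes\dot a-(\nabla w\,\dot a)\otimes y\big).
\end{equation}
This flux is supported where $w$ is, and it is real if $w$ is real.

Given a profile $\phi$ supported in $\overline{\mathbb B}_1$, a \emph{dipole} of radius $\ell$ in $O$ is a function
$$D(x)=\ell^{-d/2}\Big(\phi\Big(\frac{x-a^+}\ell\Big)-\phi\Big(\frac{x-a^-}\ell\Big)\Big),$$
where the closed balls of radius $\ell$ about $a^\pm$ are disjoint and lie in $O$.

\begin{lemma}\label{dipoles}
Let $d\ge2$. There are a smooth radial profile $\phi:\R^d\to\mathbb C$ and a number $\Lambda_0>1$ with the following properties, for every connected open set $O$ and every dipole $D$ in $O$.
\begin{enumerate}
\item[(a)] A lossless move in $O$ leads from $D$ to any dipole in $O$ whose radius is that of $D$ times an integer power of $\Lambda_0$.
\item[(b)] Dissipative moves in $O$ lead from $D$ to $\e^{-1}\Re D$ and from $\Re D$ to $\e^{-1}D$.
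\item[(c)] There is a real field $V\in C_c^\infty(O)$ with $\div V=\Re D$, such that $\varrho:=-V\cdot\nabla\Re D$ is nonnegative, and positive on a spherical shell about each centre.
\end{enumerate}
\end{lemma}
The proof is given in the appendix, part A.

\subsection{The fields}
Below, $\{y\}$ denotes the fractional part of a number $y$.
\begin{proposition}\label{fields}
Let $(p,q)$ violate \eqref{range}. There are an open box $Z\subset Q$, a function $u_0\in C_c^\infty(\Omega)$ with $\nabla u_0=E$ on $Z$, a smooth nondecreasing $g$ with $g(y+1)=g(y)+1$, positive constants $c_0,\kappa_0,\varepsilon_0,R_0$, Lipschitz functions $v_n$ vanishing near $\partial\Omega$, and bounded fields $B_n$, such that the following holds with $E_n=g'(nx_1)E$.
\begin{enumerate}
\item[(i)] $f_n:=\partial_tv_n-\div B_n$ converges weakly-star in $L^\infty(Q)$ to some $f$. Moreover, $v_n(0)\to u_0$ uniformly and $v_n\to u_0$ in $L^1(Q)$.
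\item[(ii)] $B_n\cdot\nabla v_n\ge0$ in $Q$, and $|\nabla v_n|^p+|B_n|^{q'}$ is uniformly integrable.
\item[(iii)] In $Z$ we have $B_n\cdot\nabla v_n\ge|B_n\cdot E_n|$ and $B_n\cdot E_n\weakstar-c_0$.
\item[(iv)] $\nabla v_n=E_n$ and $B_n=\kappa_0E$ on $Z_n^1:=\{z\in Z:\{n^2t\}<\frac15,\ \{nx_2\}<\varepsilon_0\}$, and $\nabla v_n=0$ on $Z_n^2:=\{z\in Z:\{nx_1\}<\varepsilon_0\}$.
\item[(v)] $|\nabla v_n|+|B_n|\le R_0$ on $Z_n^1\cup Z_n^2\cup\{z\in Z:E_n\ne0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The pairs violating \eqref{range} form an open set. It is therefore enough to prove boundedness in $L^1$ in (ii), and then to apply the result with a slightly larger $p$ and a slightly smaller $q$. Until Step 5 we work in the fast variables. Let
$$Y=(0,1)^d,\qquad Y_1=Y\cap\{x_1>\tfrac12\},\qquad Y_2=Y\cap\{x_2<\tfrac12\}.$$

\emph{Step 1. Charging and discharging a cell.} Fix a dipole $D$ of radius $\frac1{20}$ in $Y_1\cap Y_2$ with both centres on $\{x_1=\frac34\}$. Let $D'$ be its translate by $-\frac12\mathbf e_1$. The function $\varrho$ of $D'$ is positive on a closed cube $H$, of side $2h$, centred on $\{x_1=\frac14\}$. Choose $g$ so that $g'>0$ on $(\frac14-h,\frac14+h)$ and $g'=0$ on the rest of $[0,1]$.

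All moves will be added to the background $ig(x_1)$, whose gradient is $g'E$. This does not change the product of flux and gradient if the move is real or takes place in $Y_1$. We shall also add \emph{currents}. These are fluxes $cE$ with $c$ independent of $x_1$, so they are divergence free.

\emph{Charging} leads from $0$ to $D$ within $Y_2$. Take a dipole $D''$ in $Y_2\cap\{g'>0\}$ of radius $\Lambda_0^{-m}/20$, with $m$ a large integer. First let $w=\e\,t\Re D''$, with flux $\e V$, and add the current $KE$ on $Y_2$. The product of flux and gradient in $Y_2$ is $Kg'-\e^2t\varrho$, which is nonnegative for large $K$. Then switch the current off and translate by $\frac12\mathbf e_1$. Finally, apply Lemma~\ref{dipoles}(b) and (a) in $Y_1\cap Y_2$.

\emph{Discharging} leads from $D$ to $0$ within $Y_2$. Apply Lemma~\ref{dipoles}(b) in $Y_1\cap Y_2$ and translate, to reach $\e^{-1}\Re D'$. Then let $w=\e^{-1}(1-t)\Re D'$, with flux $-\e^{-1}V$. The product is $\e^{-2}(1-t)\varrho$. For $t<\frac12$ add the current $-\kappa E$ on the lines parallel to $\mathbf e_1$ which meet $H$. These lines meet $Y\cap\{g'>0\}$ only in $H$. For small $\kappa>0$ the product on them is therefore at least $\kappa g'$. This remains true if the current is multiplied by a factor in $[0,1]$.

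\emph{Step 2. Compression.} Let $\Lambda$ be a large power of $\Lambda_0$. Let $S_c(x)=a_c+x/\Lambda$, $c=0,\dots,b-1$, be maps such that the cubes $S_c\overline Y$ are disjoint and lie in $Y_1\cap\{x_2>\frac12\}$. For a word $\nu=c_1\dots c_j$ put
$$S_\nu=S_{c_1}\circ\dots\circ S_{c_j},\qquad D^\nu=\Lambda^{jd/2}D\circ S_\nu^{-1}.$$
The open set
$$O_c=Y_1\setminus\Big(\bigcup_{c'\ne c}S_{c'}\overline Y\cup\bigcup_{c'}S_{cc'}\overline Y\Big)$$
is connected, and both $D$ and $D^c$ are dipoles in it. Fix a lossless move in $O_c$ from $D$ to $D^c$. Its dilation is a lossless move in $S_\nu O_c$ from $D^\nu$ to $D^{\nu c}$, which we call the \emph{transfer} $\nu\to\nu c$.

By the \emph{cost} of a move we mean $\iint(|\nabla w|^p+|B|^{q'})$. If a transfer starting from a word of length $j$ is run in time $\tau_j$, then
$$|\nabla w|\le C\Lambda^{j(d/2+1)},\qquad|B|\le C\tau_j^{-1}\Lambda^{j(d/2-1)}$$
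on a space-time set of measure at most $\tau_j\Lambda^{-jd}$. With $\gamma(p)=\frac{d+2}2p-d$, its cost is thus at most
\begin{equation}\label{cost}
C\tau_j\Lambda^{j\gamma(p)}+C\big(\tau_j\Lambda^{j\gamma(q)}\big)^{1-q'}.
\end{equation}
This is summable in $j$ if $\tau_j$ is a constant multiple of $\Lambda^{-j\gamma}$ with $\gamma(p)<\gamma<\gamma(q)$.

\emph{Step 3. Transport: $p\ge\frac{2d}{d+2}$ and $q>\frac{d+2}dp$.} Here $\gamma(p)\ge0$. Take $b=1$, and take $\tau_j$ as above with $\sum_j\tau_j\le\frac15$. During each of the first $n^2$ unit time intervals we do the following, simultaneously for all cells in $(0,n)^d$. Each operation is allotted one fifth of the interval.
\begin{enumerate}
\item Charge the cell.
\item Perform $J$ successive transfers.
\item Translate the dipole by $2n\mathbf e_2$, at constant speed, in time $\tau=\frac15\Lambda^{-J\gamma(p)}$.
\item Reverse the $J$ transfers in the new cell.
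\item Discharge that cell.
\end{enumerate}
During the translation the dipoles do not meet, and they stay where $g'=0$. By \eqref{transl}, $|B|\le Cn\tau^{-1}\Lambda^{Jd/2}$. The cost of the translation is therefore at most
$$C+Cn^{q'}\Lambda^{J(q'-1)(p(d+2)-qd)/2}.$$
The exponent of $\Lambda$ is negative, so this is bounded if $J=J(n)$ is large enough. In this case put $Z_0=(0,1)\times\big((0,1)^d+2\mathbf e_2\big)$.

\emph{Step 4. Storage: $p<\frac{2d}{d+2}$ and $q>p$.} Here $0<-\gamma(p)<d$. For large $\Lambda$ there is an integer $b$ with $\max(1,\Lambda^{-\gamma(q)})<b<\Lambda^{-\gamma(p)}$, and there is room for the $b$ cubes of Step 2. Put $\tau_j=b^j/2$, so that \eqref{cost} is summable. Let $T_0=\frac12$ and $T_{j+1}=T_j+\tau_j$.

In every cell of $(0,n)^d$ and for each $l=0,\dots,n^2-1$, create a dipole by charging during $[l,l+\frac12]$. Let $c_1,c_2,\dots$ be the digits of $l$ in base $b$, starting with the least significant and continued by zeros. During $[l+T_j,l+T_{j+1}]$ this dipole makes the transfer $c_1\dots c_j\to c_1\dots c_{j+1}$.

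We check that simultaneous moves have disjoint supports. By the definition of $O_c$, the regions of two transfers can meet only if they start from the same word, or if one ends at the word from which the other starts. A word of length $j\ge1$ is visited by every $b^j$-th dipole. The arrival at this word and the departure from it take together the time $\tau_{j-1}+\tau_j\le b^j$. Hence such transfers never overlap in time. Transfers from the empty word alternate with charging. All other transfers take place in $\{x_2>\frac12\}$, away from charging, discharging and their currents.

At time $n^2$ we stop and run all transfers backwards, by reflection in time. Each interval of charging is replaced, after reflection, by an interval of discharging. At time $2n^2$ no dipole is left. In this case put $Z_0=(1,2)\times(0,1)^d$.

\emph{Step 5. Rescaling.} In both cases there are $n^{d+2}$ dipoles. Each of them makes finitely many moves, with total cost bounded independently of $n$. Let $(w,B)$ be the sum of all the moves, without the currents. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $[-1,4]^d$, and set
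$$v_n(t,x)=\frac1n\big(i\chi(x)g(nx_1)+w(n^2t,nx)\big),\qquad u_0=i\chi x_1.$$
Apart from the long translations of Step 3, all moves stay in a fixed compact subset of their cell. Let $\varepsilon_0\in(0,\frac18)$ be smaller than its distance from $\partial Y$. Choose $\eta_+\in C_c^\infty((-1,2);[0,1])$ equal to $1$ on $[0,1]$, and $\eta\in C_c^\infty((0,1);[0,1])$ equal to $1$ on $[\frac13,\frac23]$. Let $B_n$ be the sum of $B(n^2t,nx)$ and the following three terms:
\begin{itemize}
\item the rescaled charging currents, continued along their lines and multiplied by $\eta_+(x_1)$;
\item the rescaled discharging currents, multiplied by $\eta(x_1)$;
\item $\kappa_0\eta(x_1)E$ on the set $\{z\in Z_0:\{n^2t\}<\frac15,\ \{nx_2\}<\varepsilon_0\}$.
\end{itemize}
Put $Z=Z_0\cap\{\frac13<x_1<\frac23\}$.

Only the derivatives of $\eta_+$ and $\eta$ contribute to $f_n$. They are multiplied by bounded rescaled periodic functions on fixed boxes, so $f_n$ converges weakly-star. The Poincar\'e inequality on each bump gives $v_n\to u_0$ in $L^1(Q)$. This proves (i).

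The rescaling multiplies costs by $n^{-d-2}$, which gives the bound in (ii). The continued currents and the third term are nonnegative multiples of $E$, placed where $\nabla v_n=E_n$. Together with Step 1 this gives the inequalities in (ii) and (iii). In $Z$, only the last two terms contribute to $B_n\cdot E_n$. This function is a rescaled periodic function, and its mean is negative if $\kappa_0$ is small. So (iii) holds. Properties (iv) and (v) hold by construction.
\end{proof}

\subsection{The integrands}
For small $\delta>0$ we shall define even convex integrands $F=F_n^\delta\ge0$ with $F(z,0)=0$. For fixed $n$ their subdifferentials fall under Lemma~\ref{standard}. For fixed $\delta$ they satisfy \eqref{PQ} uniformly in $n$. Put
$$\Gamma(\xi,A)=F(\xi)+F^*(A)-A\cdot\xi\ge0,\qquad\omega(\delta)=\sup_n\int_Q\Gamma(\nabla v_n,B_n).$$
We shall have $\omega(\delta)\to0$ as $\delta\to0$.

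Suppose that the conclusion of the theorem fails for every small $\delta$, with the data $(u_0,f)$ of Proposition~\ref{fields}. Then for each $\delta$ some subsequence of solutions $(u_n,A_n)$ converges to a pair $(u^\delta,A^\delta)$ with
\begin{equation}\label{false}
A^\delta\cdot\nabla u^\delta\ge0\quad\text{a.e. in }Q.
\end{equation}
Since $\Gamma(\nabla u_n,A_n)=0$, we have
$$\Gamma(\nabla u_n,B_n)+\Gamma(\nabla v_n,A_n)=\Gamma(\nabla v_n,B_n)+(A_n-B_n)\cdot\nabla(u_n-v_n).$$
We insert this in the energy identity for $u_n-v_n$, which holds by Lemma~\ref{standard}. The terms containing the data vanish in the limit, by (i) and the convergence of $u_n-v_n$ in $L^1(Q)$. Let $G_n$ be the sum of the three values of $\Gamma$ in the last formula. We obtain
\begin{equation}\label{gap}
\limsup_{n}\int_QG_n\le2\omega(\delta),\qquad\|u^\delta-u_0\|_{L^\infty(0,T;L^2)}^2\le2\omega(\delta).
\end{equation}
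Let $\Delta_n$ be the distance of $\nabla u_n$ from the segment $[-\nabla v_n,\nabla v_n]$. For both choices of $F$ we shall deduce that, with $C$ independent of $\delta$,
\begin{gather}
\limsup_n\|A_n\|_{L^{q'}(Q)}\le C,\label{c1}\\
\lim_{\delta\to0}\limsup_n\Big(\int_Z|(A_n-B_n)\cdot E_n|+\int_{Z_n^1\cup Z_n^2}\Delta_n\Big)=0.\label{c2}
\end{gather}
At a given point $z$ we abbreviate $\xi_0=\nabla v_n(z)$ and $B=B_n(z)$.

\emph{Integrands with $(p,q)$-growth.} Let $R=1/\delta\ge R_0$ and let $\Sigma=[-\xi_0,\xi_0]\cap\{|\xi|\le R\}$. Put $\hat B=B/|B|$, with $\hat B=0$ if $B=0$, and define
$$F(\xi)=\frac1p\dist(\xi,\Sigma)^p+\max_{0\le a\le|B|}\Big(a|\hat B\cdot\xi|-\frac1{q'}(a-R)_+^{q'}\Big).$$
The maximum is nonnegative, and it is bounded both by $R|\xi|+|\xi|^q/q$ and by $|B\cdot\xi|$. The first bound gives \eqref{Fgrowth}, and hence \eqref{PQ}, since $A\cdot\xi=F(\xi)+F^*(A)$ on the graph. The second bound shows that $F$ has standard $p$-growth for each fixed $n$.

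Taking $a=|B|$ shows that $F^*(B)\le(|B|-R)_+^{q'}$. As $B\cdot\xi_0\ge0$, we get
$$\Gamma(\xi_0,B)\le(|\xi_0|-R)_+^p+(|B|-R)_+^{q'},$$
and $\omega(\delta)\to0$ by (ii). Next, $F\le1+|\xi|^q+|B||\xi|$, so $F^*(A)\ge c(|A|-|B|)_+^{q'}-1$ with $c$ independent of $\delta$. Since $F^*(A_n)\le A_n\cdot\nabla u_n$, the energy inequality gives \eqref{c1}.

On the set in (v) we have $F(\xi)=\frac1p\dist(\xi,[-\xi_0,\xi_0])^p+|B\cdot\xi|$ and $F^*(B)=0$. Hence $\Delta_n^p\le pG_n$ there. On the same set, (iii) gives for $|s|\le1$
$$F(\xi_0+sE_n)\le F(\xi_0)+sB\cdot E_n+C|s|^p.$$
Therefore $\Gamma(\xi_0,A)\ge s(A-B)\cdot E_n-C|s|^p$. It follows that $|(A_n-B_n)\cdot E_n|\le G_n/s+Cs^{p-1}$ in $Z$ for every $s\in(0,1]$. Now \eqref{c2} follows from \eqref{gap}.

\emph{Quadratic integrands, for $p\le2\le q$.} Let $\Pi$ be the orthogonal projection of $\M$ onto $\xi_0^\perp$. Put $\alpha=(1+|\xi_0|)^{p-2}$ and $\beta=(1+|B|)^{q'-2}$. For $\delta\le1$ let $F(\xi)=\frac12a\xi\cdot\xi$, where
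$$a=\alpha(\delta I+\Pi)+\frac{B\otimes B}{B\cdot\xi_0+\delta\beta|B|^2}.$$
The last term is omitted if $B=0$. Then $\delta\alpha\le a\le3/(\delta\beta)$, and (ii) gives the bounds on $a_n$ and $a_n^{-1}$ stated in the theorem. They imply \eqref{PQ} uniformly, by Young's inequality and the estimates $|\xi|^2\le|a^{-1}|\,a\xi\cdot\xi$ and $|a\xi|^2\le|a|\,a\xi\cdot\xi$.

We have $a\xi_0\cdot\xi_0\le\delta\alpha|\xi_0|^2+B\cdot\xi_0$ and $a^{-1}B\cdot B\le B\cdot\xi_0+\delta\beta|B|^2$. Hence $\Gamma(\xi_0,B)\le\delta(|\xi_0|^p+|B|^{q'})$, and $\omega(\delta)\le C\delta$. Moreover,
$$\Gamma(\nabla u_n,B)=\tfrac12a^{-1}(A_n-B)\cdot(A_n-B).$$
By \eqref{gap}, $\limsup_n\int_Q\beta|A_n-B_n|^2\le C$, and H\"older's inequality gives \eqref{c1}. By (iii) and (v), $aE_n\cdot E_n\le C$ in $Z$, so $|(A_n-B_n)\cdot E_n|^2\le CG_n$. By (iv), $a\ge c>0$ on $Z_n^1\cup Z_n^2$, with $c$ independent of $\delta$. There $\Delta_n^2\le|\nabla u_n-\nabla v_n|^2\le CG_n$. This proves \eqref{c2}.

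\emph{The contradiction.} Let $0\le\varphi\in C_c^\infty(Z)$ with $\int\varphi=1$. Test the equation for $u_n$ with $i\varphi\,(g(nx_1)/n-x_1)$. The last factor is $O(1/n)$, so $\int\varphi A_n\cdot(E_n-E)\to0$. By (iii) and \eqref{c2},
\begin{equation}\label{negative}
\lim_{\delta\to0}\int_Z\varphi\,A^\delta\cdot E=-c_0<0.
\end{equation}
Within $Z$, the set $Z_n^1$ is invariant in $x_1$, and $Z_n^2$ is invariant in $x_j$ for $j\ge2$. Since $u_n$ converges strongly, integration by parts gives the following weak limits in $L^1(Z)$:
$$\mathbf 1_{Z_n^1}\partial_1u_n\weak\tfrac{\varepsilon_0}5\partial_1u^\delta,\qquad\mathbf 1_{Z_n^2}\partial_ju_n\weak\varepsilon_0\,\partial_ju^\delta\quad(j\ge2).$$
Also $\mathbf 1_{Z_n^1}g'(nx_1)\weakstar\varepsilon_0/5$. On $Z_n^2$ we have $|\partial_ju_n|\le\Delta_n$. On $Z_n^1$, the vector $\partial_1u_n$ lies within $\Delta_n$ of $is_n$ for some real $s_n$ with $|s_n|\le g'(nx_1)$. Hence \eqref{c2} shows that $\dist(\nabla u^\delta,[-E,E])\to0$ in $L^1(Z)$.

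By \eqref{gap}, $\int\varphi\,(1-\nabla u^\delta\cdot E)\to0$. Since
$$|\xi-E|\le1-\xi\cdot E+2\dist(\xi,[-E,E]),$$
we conclude that $\int\varphi|\nabla u^\delta-E|\to0$. Finally, \eqref{false} gives
$$A^\delta\cdot E\ge-|A^\delta|\min(1,|\nabla u^\delta-E|).$$
By \eqref{c1}, the integral of the right-hand side against $\varphi$ tends to zero. This contradicts \eqref{negative}. Hence for some $\delta$ the sequence $F_n^\delta$ has the required property. A $G$-limit would satisfy $A\cdot\nabla u\ge0$ by (A1) and (A2), so none exists.\hfill$\square$

\section{Examples}\label{examples}
Theorem~\ref{main1} applies to $A=|\xi|^{p_n(t,x)-2}\xi$ with arbitrary measurable exponents $1<p_-\le p_n\le p_+<\infty$. This includes $p_n=p(t/\varepsilon_n^\alpha,x/\varepsilon_n)$ with $p$ periodic or random and with any $\alpha>0$. It applies equally to fine mixtures of a phase of growth $|\xi|\ln(1+|\xi|)$ with a phase of exponential growth, and to graphs with jumps. For systems, Theorem~\ref{main2} covers
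$$A=|\xi|^{p_n(t,x)-2}\xi+\delta_n|\xi|^{p_+-2}\xi$$
with any $\delta_n\in(0,1]$ and no restriction on $p_+/p_-$. These graphs are regular by Lemma~\ref{standard}, and they satisfy \eqref{M} with $c_*=1$ and $k=0$.

Consider next $A=a_n(t,x)\xi$ with $a_n$ symmetric and positive. For $N=1$ it is enough that $|a_n|+|a_n^{-1}|$ be uniformly integrable. Indeed, $\Upsilon(|a_n|)+\Upsilon(|a_n^{-1}|)$ is then bounded in $L^1(Q)$ for some Young function $\Upsilon$, and (A4) holds uniformly with
$$m_1(y)=m_2(y)=\tfrac12\inf_{\tau>0}\big(y^2/\tau+\Upsilon(\tau)\big).$$
For systems the answer is different.

\begin{corollary}
Let $d,N\ge2$ and $r,s\in(1,\infty]$. Consider sequences of symmetric positive coefficients with $a_n,a_n^{-1}\in L^\infty(Q)$, such that $a_n$ is bounded in $L^r(Q)$ and $a_n^{-1}$ is bounded in $L^s(Q)$. Every such sequence has a $G$-convergent subsequence if and only if
$$\frac{d+2}r+\frac ds\le2.$$
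In that case the limit relation is linear.
\end{corollary}
\begin{proof}
As in Section~\ref{proof3}, \eqref{PQ} holds uniformly with $p=\frac{2s}{s+1}\le2\le q=\frac{2r}{r-1}$. For these exponents \eqref{range} is the stated inequality, so the equivalence follows from Theorems~\ref{main2} and \ref{main3}.

The limit family $\mS$ is a vector space. Take all rational linear combinations of the countably many solutions used in \eqref{pen}. For a.a. $z$, the closure of their values $(\nabla u,A)(z)$ is a linear subspace of $\mA(z)$ which contains $\mG(z)$. A monotone subspace with full domain is the graph of a matrix and is maximal. It therefore equals $\mA(z)$.
\end{proof}

For equi-coercive systems the threshold is thus $r\ge\frac{d+2}2$, whereas $r>\frac{d-1}2$ suffices in the elliptic case \cite{BC}.

\appendix
\section{Dipoles}
\noindent{\bf Proof of Lemma~\ref{dipoles}.} By dilation we may assume that $D$ has radius one. Let $X^\pm=\pm(x-a^\pm)/(d|x-a^\pm|^d)$. There is a field $X$, smooth and divergence free away from $a^\pm$ and compactly supported in $O$, which equals $X^\pm$ near the closed unit ball about $a^\pm$. To construct it, cut off $X^\pm$ outside these balls and add the two fields. The resulting divergence outside the balls has integral zero. It is compactly supported in the complement of the two closed balls in $O$, which is connected because $d\ge2$. It can therefore be removed by a smooth field compactly supported in that set.

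Let $U(t,y)$ be smooth and $\mathbb C$-valued, proportional to $y$ near $y=0$ and independent of $y$ for $y\ge1$. Put
$$w=U_y(t,|x-a^+|^d)-U_y(t,|x-a^-|^d),\qquad B=U_t(t,y)\otimes X,$$
where $y=\min(|x-a^+|^d,|x-a^-|^d,1)$. A direct computation shows that $(w,B)$ is a move in $O$ and that
\begin{equation}\label{radial}
B\cdot\nabla w=U_t\cdot U_{yy}.
\end{equation}

We now choose the profile. Let $\alpha(y)$ be smooth and nonincreasing, with $\alpha=1$ on $[0,\frac12]$, $0<\alpha<1$ on $(\frac12,1)$ and $\alpha=0$ on $[1,\infty)$. For a large number $\vartheta$ set
$$\beta=\sqrt{\vartheta^2+\alpha(1-\alpha)}-\vartheta,\qquad\zeta=\alpha+i\beta,\qquad W(y)=\frac12\exp\int_{1/2}^y\frac{\zeta(s)}s\,ds.$$
Then $W=y$ on $[0,\frac12]$, $W$ is constant on $[1,\infty)$, and $yW'=\zeta W$. Let $\phi(x)=W'(|x|^d)$. The choice of $\beta$ gives
$$y|W'|^2-W\cdot W'+2\vartheta(iW)\cdot W'=\frac{|W|^2}y\big(|\zeta|^2-\alpha+2\vartheta\beta\big)=0.$$
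Differentiating, we find
\begin{equation}\label{ode}
\big(yW'-\tfrac12W+i\vartheta W\big)\cdot W''=0.
\end{equation}

(a) Take $U=\e^{-t/2}\e^{i\vartheta t}W(\e^ty)$ for $t\ge0$. By \eqref{radial} and \eqref{ode} this move is lossless. At time $2\pi m/\vartheta$ it has produced the dipole with the same centres and radius $\Lambda_0^{-m}$, where $\Lambda_0=\e^{2\pi/(\vartheta d)}$. Given two dipoles as in (a), shrink both to the same small radius. The set of pairs of distinct points of $O$ is connected. If the radius is small enough, \eqref{transl} therefore carries one small dipole to the other inside $O$, with the two bumps kept disjoint. Reversing the second shrinking completes the move.

(b) We have $-y^2W''=W\big(\zeta(1-\zeta)-y\zeta'\big)$. Also $0\le\beta\le\alpha(1-\alpha)/(2\vartheta)$ and $|\beta'|\le|\alpha'|/(2\vartheta)$. Hence $W$, $\zeta$, $1-\zeta$ and $-\zeta'$ have arguments $O(1/\vartheta)$ wherever they do not vanish. Write $W=W_1+iW_2$. For large $\vartheta$ it follows that
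$$|W_2|\le\tfrac12W_1,\qquad|W_2''|\le-\tfrac12W_1'',\qquad W_1''<0\ \text{ on }(\tfrac12,1).$$
Take $U=\e^{-t}(W_1+isW_2)$ with $s=t$ or $s=1-t$. Then
$$\e^{2t}\,U_t\cdot U_{yy}=-W_1W_1''+(\dot s-s)s\,W_2W_2''\ge\tfrac12W_1|W_1''|\ge0.$$

(c) Take $V=W_1(y)X$. Then $\varrho=-W_1W_1''$, which has the required sign.\hfill$\square$

\section{Monotone sets with dense domain}
\noindent{\bf Proof of Lemma~\ref{dense}.} Since $m_2$ is superlinear, the second coordinate is bounded on any part of $\mG$ on which the first is bounded. Hence the convex hull $K(\xi)$ of $\{A:(\xi,A)\in\overline\mG\}$ is compact and nonempty for every $\xi$. Let $\mathcal K=\{(\xi,A):A\in K(\xi)\}$, and let $\mathcal B$ be a maximal monotone extension of $\mG$. As $\mathcal B$ is closed and has convex values, $\mathcal K\subset\mathcal B\subset\mG^+$.

Let $(\xi,B)\in\mG^+$ and let $\eta\in\M$ be a unit vector. Choose $(\xi_j,A_j)\in\mG$ with $\xi_j\to\xi$ and $(\xi_j-\xi)/|\xi_j-\xi|\to\eta$. A cluster point $A\in K(\xi)$ of $A_j$ satisfies $(A-B)\cdot\eta\ge0$. Since $\eta$ is arbitrary, $B$ cannot be separated from $K(\xi)$, so $B\in K(\xi)$. Thus $\mG^+=\mathcal K=\mathcal B$. The assumed inequality passes to $\overline\mG$ by continuity, and to $\mathcal K$ because it is convex in $A$ for fixed $\xi$.\hfill$\square$

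\end{document}
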